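# On the Exact Limits of Quantum Generative Adversarial Networks with Pure and Mixed State Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely the generator of a Quantum Generative Adversarial Network (QGAN) can imitate its data against an optimal discriminator. We prove that for any two density matrices there is one measurement whose outcome distributions are exactly their decreasingly ordered spectra. This replaces the fidelity bound for pure-state generators by a bound for every generator, loss and batch size. The bound is the exact value of the game whenever the generator can rotate its output freely. The same measurement solves the minimization over unitary orbits for all divergences that obey data processing. We then treat generators with independent latent noise on each qubit and $a$ discarded ancillas, for which rank bounds are vacuous. On $n$-qubit data with eigenvalues proportional to $1/j$, the best such generator is detected with probability $\max\{1/2,\,1-a/n\}+o(1)$.

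## 1 Introduction

Generative adversarial networks train a generator against a discriminator that tries to separate generated samples from real ones [1]. Their quantum versions [2,3] have been applied to images in hybrid form [4] and in fully quantum models such as QuGAN [5] and IQGAN [6]. A basic question is which failures of these models are due to training, and which would persist under perfect optimization.

Frkatovic et al. [7] observed that QuGAN and IQGAN return little more than an average image, and traced this to the purity of the generated state. If $\lambda_1$ is the largest eigenvalue of the data state, they showed that the optimal discriminator succeeds against any pure-state generator with probability

$$P_{\rm succ}\ge 1-\tfrac12\sqrt{\lambda_1}.\tag{1}$$

They suggested latent noise and ancilla qubits as a way around this bound, and left the limits of such generators open. A sharper bound follows from the work of Ezzell, Holmes and Coles [8], who found the closest state of a given rank in trace distance. It gives the optimal version of Eq. (1), namely $1-\lambda_1/2$. It does not evaluate the logarithmic GAN loss or cover batches of samples, and it gives nothing once latent noise makes the output full rank.

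For full-rank outputs, the closest results optimize a divergence over states with fixed spectra. This has been done for the trace distance [9,10], the fidelity and relative entropy [10,11], and $\alpha$-$z$ fidelities [12]. Li and Yan treated hockey-stick $f$-divergences (see the account in [13]), and Nguyen, Nguyen and Le recently treated maximal $f$-divergences [13]. Meroi et al. [14] combine orbit reductions of this kind with a taut-string construction to solve approximate state conversion problems. The payoff of a discriminator, however, is a *measured* divergence, which is the smallest quantum extension of its classical counterpart. Lower bounds on larger extensions therefore do not apply to it.

Here we prove one statement that covers all divergences obeying data processing: any two states can be converted into their ordered spectra by a common measurement, Eq. (8). To our knowledge this is new. It gives the exact value of the QGAN game for every loss and batch size, Eq. (11), and shows that optimal generators under the GAN loss are diagonal in an eigenbasis of the data. We also obtain asymptotically matching bounds for generators with noise and ancillas, Eqs. (15) and (16).

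Section "QGANs with Mixed State Generators" defines the models and the game. The results are derived in section "Spectral Bounds in QGANs" and discussed in "Conclusions". The Appendices contain the remaining proofs. All results are analytical.

## 2 QGANs with Mixed State Generators

The data are encoded in $n$ qubits, and we set $d=2^n$. A random real sample is described by $\rho=\rho_{\rm data}$. A generated sample is described by $\sigma=\rho_G$, which includes the average over latent variables. Their eigenvalues are $\lambda_1\ge\dots\ge\lambda_d$ and $\mu_1\ge\dots\ge\mu_d$. We identify probability vectors with diagonal states, write $\lambda(I)=\sum_{j\in I}\lambda_j$, and use natural logarithms.

An architecture is specified by the set $\mathcal G$ of states it can produce. Our general bound holds for any $\mathcal G$, and we evaluate it for three families. In each family the trainable unitaries are unrestricted.

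1. **Ancilla generators** prepare a pure state of $n+a$ qubits and discard $a$ of them. They produce all states of rank at most $r=2^a$. The case $a=0$ is that of Ref. [7].
2. **Discrete-latent generators** draw a label $z$ with fixed probabilities $\pi_z$ from a finite set, and run a separate ancilla generator for each label. The output may then suffer depolarizing noise $\sigma\mapsto(1-\eta)\sigma+\eta\mathbb 1/d$, with $0\le\eta<1$.
3. **Product-noise generators** prepare each of $N=n+a$ qubits from its own independent latent variable, apply a unitary $U$ that does not depend on these variables, and discard the ancillas $A$. The encodings and noise distributions may be trained. Thus

$$\sigma=\operatorname{Tr}_A\!\left[U(\tau_1\otimes\dots\otimes\tau_N)U^\dagger\right]\tag{2}$$

with arbitrary qubit states $\tau_i$.

The discriminator receives a batch of $k$ independent samples, either all real or all generated. It performs any joint measurement $\{M_o\}$ with finitely many outcomes and announces a score $s$. Its reward is $\alpha(s)$ on a real batch and $\beta(s)$ on a generated one, where $\alpha,\beta$ are real functions bounded above. Choosing the best score for each outcome gives the payoff

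$$V_k(\rho,\sigma)=\sup_{\{M_o\}}\sum_o\phi\big(\operatorname{Tr}M_o\rho^{\otimes k},\operatorname{Tr}M_o\sigma^{\otimes k}\big),\qquad \phi(x,y)=\sup_s\,[x\alpha(s)+y\beta(s)].\tag{3}$$

The function $\phi$ is positively homogeneous and subadditive on $\mathbb R_{\ge0}^2$. We call the loss *strict* if $\phi(u+v)<\phi(u)+\phi(v)$ whenever $u,v$ are linearly independent.

Two choices matter most. For $\phi(x,y)=\frac12\max\{x,y\}$, the payoff is the Helstrom success probability [15],
$$P_k=\tfrac12+\tfrac14\|\rho^{\otimes k}-\sigma^{\otimes k}\|_1.$$
The GAN loss has $\alpha(s)=\log s$ and $\beta(s)=\log(1-s)$ for $0<s<1$, so that
$$\phi(x,y)=x\log\frac{x}{x+y}+y\log\frac{y}{x+y}.$$
This loss is strict because the binary entropy is strictly concave.

## 3 Spectral Bounds in QGANs

We write $(\rho,\sigma)\to(\rho',\sigma')$ if one quantum channel maps $\rho$ to $\rho'$ and $\sigma$ to $\sigma'$. The discriminator can apply this channel to every sample, so $V_k(\rho,\sigma)\ge V_k(\rho',\sigma')$. For probability vectors we define

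$$h_t(p,q)=\sum_j(p_j-tq_j)_+=\max_I\,[p(I)-tq(I)].\tag{4}$$

Blackwell's theorem [16] states that a stochastic matrix $T$ with $Tp=p'$ and $Tq=q'$ exists if and only if $h_t(p,q)\ge h_t(p',q')$ for all $t>0$.

**Measuring two spectra at once.** For each $t$, the Helstrom projector maximizes $\operatorname{Tr}\Pi(\rho-t\sigma)$. The projectors for different $t$ generally do not commute, so they cannot be combined into one measurement. We replace them by a nested family. The construction intersects spectral subspaces, a device that goes back to the eigenvalue inequalities of Wielandt and of Hersch and Zwahlen [17].

Let $e_j$ and $f_j$ be orthonormal eigenvectors of $\rho$ and $\sigma$ with eigenvalues $\lambda_j$ and $\mu_j$, and put
$$E_j=\operatorname{span}(e_1,\dots,e_j),\qquad F_j=\operatorname{span}(f_j,\dots,f_d).$$
Suppose first that $E_{j-1}\cap F_j=\{0\}$ for all $j$. Since $\dim E_j+\dim F_j=d+1$, there is a nonzero $v_j\in E_j\cap F_j$. This vector lies outside $E_{j-1}$, so $v_1,\dots,v_d$ are linearly independent.

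For $I\subseteq\{1,\dots,d\}$, let $\Pi_I$ be the orthogonal projector onto $\operatorname{span}\{v_j:j\in I\}$. It has rank $|I|$, and $\Pi_I\le\Pi_J$ whenever $I\subseteq J$. We apply the Gram–Schmidt procedure to $\{v_j:j\in I\}$ twice, in increasing and in decreasing order of $j$. Since the $E_j$ increase and the $F_j$ decrease, we obtain two orthonormal bases with

$$\Pi_I=\sum_{j\in I}|x^I_j\rangle\langle x^I_j|=\sum_{j\in I}|y^I_j\rangle\langle y^I_j|,\qquad x^I_j\in E_j,\quad y^I_j\in F_j.\tag{5}$$

The assumption on the subspaces can now be removed. It says that the leading principal minors of the unitary matrix $(\langle f_i|e_j\rangle)$ are nonzero. Each minor is a real-analytic function on the connected group $U(d)$ and equals one at the identity, so the assumption holds on a dense set. We approximate any basis $(f_j)$ by bases from this set, and pass to a subsequence along which the finitely many unit vectors $x_j^I,y_j^I$ converge. The ranks, the nesting and Eq. (5) all survive the limit.

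A unit vector in $E_j$ has $\rho$-expectation at least $\lambda_j$. A unit vector in $F_j$ has $\sigma$-expectation at most $\mu_j$. Hence, for every $I$,

$$\operatorname{Tr}\Pi_I\rho\ge\lambda(I),\qquad \operatorname{Tr}\Pi_I\sigma\le\mu(I).\tag{6}$$

Now order the indices by decreasing ratio $\lambda_j/\mu_j$, with $x/0=\infty$ for $x>0$ and $0/0=0$. Let $I_m$ contain the first $m$ indices. By nesting, the operators $\Pi_{I_m}-\Pi_{I_{m-1}}$ form a rank-one projective measurement. Let $p$ and $q$ be its outcome distributions on $\rho$ and $\sigma$. For every $t>0$, the set $\{j:\lambda_j>t\mu_j\}$ equals some $I_m$, and therefore

$$h_t(p,q)\ge\operatorname{Tr}\Pi_{I_m}(\rho-t\sigma)\ge\lambda(I_m)-t\mu(I_m)=h_t(\lambda,\mu).\tag{7}$$

Blackwell's theorem gives a stochastic matrix $T$ with $Tp=\lambda$ and $Tq=\mu$. Setting $M_j=\sum_mT_{jm}(\Pi_{I_m}-\Pi_{I_{m-1}})$ proves our central result.

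> *For any two states $\rho,\sigma$ on $\mathbb C^d$ there is a measurement with commuting elements $M_1,\dots,M_d$ such that*
> $$\operatorname{Tr}M_j\rho=\lambda_j\quad\text{and}\quad\operatorname{Tr}M_j\sigma=\mu_j\qquad\text{for all }j.\tag{8}$$

This cannot be extended to three states. Both $|0\rangle\langle0|$ and $|1\rangle\langle1|$ have ordered spectrum $(1,0)$, while their average does not.

**The opposite ordering.** Let $\mu^\uparrow$ be $\mu$ in increasing order. For invertible $\sigma$ we use Matsumoto's reverse test [18]. Write $\sigma^{-1/2}\rho\sigma^{-1/2}=\sum_ic_i|\xi_i\rangle\langle\xi_i|$ in an orthonormal eigenbasis, and set
$$q'_i=\langle\xi_i|\sigma|\xi_i\rangle,\qquad p'_i=c_iq'_i,\qquad \omega_i=\sigma^{1/2}|\xi_i\rangle\langle\xi_i|\sigma^{1/2}/q_i'.$$
The $\omega_i$ are pure states with $\rho=\sum_ip_i'\omega_i$ and $\sigma=\sum_iq_i'\omega_i$. Thus $(p',q')\to(\rho,\sigma)$.

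If $|I|=m$, the operator $\sum_{i\in I}p'_i\omega_i\le\rho$ has rank at most $m$, so $p'(I)\le\lambda_1+\dots+\lambda_m$. The same argument for $\sigma$ and the complement of $I$ gives $q'(I)\ge\mu_1^\uparrow+\dots+\mu_m^\uparrow$. Hence $h_t(p',q')\le h_t(\lambda,\mu^\uparrow)$, and $(\lambda,\mu^\uparrow)\to(p',q')$. Singular $\sigma$ follow by compactness of the set of channels. Together with Eq. (8), this gives

$$(\lambda,\mu^\uparrow)\to(\rho,\sigma)\to(\lambda,\mu).\tag{9}$$

Both outer pairs are realized, up to a common unitary, by rotating $\sigma$. Every function $\mathbb D$ of two states that is nonincreasing under channels therefore satisfies

$$\min_U\mathbb D(\rho,U\sigma U^\dagger)=\mathbb D(\lambda,\mu),\qquad\max_U\mathbb D(\rho,U\sigma U^\dagger)=\mathbb D(\lambda,\mu^\uparrow).\tag{10}$$

No convexity, continuity or rank assumption is needed. Equation (10) contains the extremal values of Refs. [10–13] wherever data processing holds, and it also covers all measured divergences.

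**The value of the game.** For $\mathbf j=(j_1,\dots,j_k)$, let $\lambda_{\mathbf j}=\lambda_{j_1}\cdots\lambda_{j_k}$, and define $\mu_{\mathbf j}$ likewise. For diagonal states, subadditivity shows that reading all $k$ indices is optimal in Eq. (3). Applying Eq. (8) to each sample gives the following bound.

> *For every architecture $\mathcal G$ with set of ordered spectra $\mathcal S$, every loss and every batch size,*
> $$\inf_{\sigma\in\mathcal G}V_k(\rho,\sigma)\ \ge\ \inf_{\mu\in\mathcal S}\ \sum_{\mathbf j}\phi(\lambda_{\mathbf j},\mu_{\mathbf j}).\tag{11}$$
> *Equality holds if $\mathcal G$ is closed under unitary conjugation.*

For the equality, the generator chooses $\sigma=\sum_j\mu_j|e_j\rangle\langle e_j|$. All three families of Section 2 are closed under conjugation. For circuits of restricted depth, their values remain lower bounds.

The discriminator achieves the bound by measuring each sample in the same basis. For closed families, entangled measurements across the batch therefore do not raise the value of the game. Moreover, Appendix A shows that for a strict loss, $V_k(\rho,\sigma)=V_k(\lambda,\mu)$ holds *only* if $\rho=\operatorname{diag}(\lambda)$ and $\sigma=\operatorname{diag}(\mu)$ in a common orthonormal basis. The alignment with principal components seen in Ref. [7] is thus forced at the optimum of the GAN loss, for mixed generators as well as pure ones.

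Equation (11) is stronger than the trace-norm bound of Ref. [9] applied to tensor powers. For $\lambda=(\frac12,\frac14,\frac14)$, $\mu=(\frac12,\frac12,0)$ and $k=2$, that bound gives a trace distance of at least $3/8$. The exact minimum is $7/16$.

**Ancilla and discrete-latent generators.** Let $r\le d$ and $S=\lambda_1+\dots+\lambda_r$. If $\sigma$ has rank at most $r$, recording only whether $j\le r$ maps $(\lambda,\mu)$ to $((S,1-S),(1,0))$. This step is reversible when $\mu_j=\lambda_j/S$ for $j\le r$. The value for ancilla generators is therefore $\phi(S^k,1)+\phi(1-S^k,0)$. In particular,

$$\min P_k=1-\tfrac12S^k,\qquad \min V_k^{\rm GAN}=S^k\log S^k-(1+S^k)\log(1+S^k).\tag{12}$$

For pure generators $S=\lambda_1$. The first formula at $k=1$ recovers Ref. [8], and it exceeds Eq. (1) for every mixed data state.

For discrete-latent generators, let $w$ list the numbers $\pi_z/r$, each repeated $r$ times, in decreasing order and padded with zeros. Appendix B shows that the reachable ordered spectra are those with

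$$(1-\eta)\sum_{j\le m}w_j+\frac{\eta m}{d}\ \le\ \sum_{j\le m}\mu_j\ \le\ 1-\eta+\frac{\eta m}{d},\qquad 1\le m<d.\tag{13}$$

It also shows that one generator is optimal for all losses and batch sizes simultaneously. For full-rank data, its spectrum minimizes $\sum_j\mu_j^2/\lambda_j$ subject to Eq. (13).

**Product-noise generators.** These generators reach every value of the von Neumann entropy and can have full rank. Their limitation is that most of the weight of $\sigma$ lies on eigenvalues within a limited range of magnitudes. This is the mechanism behind the communication cost of entanglement dilution [19]. We quantify it by the largest weight of the data in a band of relative width $K$,

$$Q(K)=\max_{x>0}\sum_{j:\,x\le\lambda_j\le Kx}\lambda_j,\tag{14}$$

which is zero for $K<1$. Appendix C proves the following two-sided estimate.

> *Let $0<\varepsilon<1$ satisfy $\log(2/\varepsilon)\le N/4$, and set*
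> $$K_-=\tfrac12(r-1)^2,\qquad K_+=r^2\varepsilon^{-2}e^{4\sqrt{N\log(2/\varepsilon)}}.$$
> *For every data state and every $k$, the generators of Eq. (2) satisfy*
> $$1-\tfrac12Q(K_+)^k-\tfrac32k\varepsilon\ \le\ \min P_k\ \le\ 1-\tfrac12Q(K_-)^k.\tag{15}$$

Consider $\lambda_j=1/(jZ)$, an idealization of the scale-invariant spectra of natural images [20]. Here $\log d\le Z\le1+\log d$. For $K\ge1$, the indices of a band lie in an interval $[m,Km]$ with $m\ge1$, so $ZQ(K)\le1+\log K$. The band starting at $j=1$ gives $ZQ(K)\ge\log\min\{K,d\}$. Thus, uniformly in $K\ge1$,
$$Q(K)=\min\{1,\log K/\log d\}+O(1/n).$$

Take $\varepsilon=1/n$ and $0\le a\le n$. Then $\log K_+=2a\log2+O(\sqrt{n\log n})$. For $a\ge2$ we have $\log K_-=2a\log2+O(1)$, while for $a\le1$ we have $Q(K_-)=0=2a/n+O(1/n)$. The two sides of Eq. (15) agree to leading order, and uniformly in $a$,

$$\min P_k=1-\frac12\min\Big\{1,\frac{2a}{n}\Big\}^k+O\Big(k\sqrt{\tfrac{\log n}{n}}\Big).\tag{16}$$

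With $o(n)$ ancillas, one sample exposes the generator with probability tending to one, at any circuit depth. Reducing the discriminator to guessing requires $n/2-o(n)$ ancillas, and that many suffice. Without latent noise, Eq. (12) gives the same leading term with $a/n$ in place of $2a/n$. On these data, independent noise therefore doubles the effect of each ancilla but cannot replace the ancillas.

## 4 Conclusions

We have shown that two quantum states are always at least as distinguishable as their ordered spectra, and that one measurement achieves this for every loss. For generators that can rotate their output freely, the QGAN game becomes a classical optimization over eigenvalues. This turns the pure-state bound of Ref. [7] into an exact value and extends it to mixed generators, general losses and batches. It also shows that per-qubit noise with a few ancillas does not remove the limitation on data with broad spectra.

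The results concern an ideal discriminator. The measurement in Eq. (8) depends on both states and may need a deep circuit. Equations (15) and (16) do not cover post-selection or latent variables that enter throughout the circuit, and general latent-conditioned circuits are universal [21]. Equation (11) still applies to those models through their reachable spectra. Finally, matching $\rho_{\rm data}$ is necessary but not sufficient for learning the underlying ensemble, whose higher moments carry further information [22].

## Appendix A: The Equality Case

Let the loss be strict and suppose that $V_k(\rho,\sigma)=V_k(\lambda,\mu)$. Define
$$\tilde\phi(x,y)=\sum_{\mathbf j\in\{1,\dots,d\}^{k-1}}\phi(x\lambda_{\mathbf j},y\mu_{\mathbf j}),\qquad W(p,q)=\sum_i\tilde\phi(p_i,q_i),$$
with $\tilde\phi=\phi$ for $k=1$. This function is homogeneous and subadditive. It is strict because the term $\mathbf j=(1,\dots,1)$ is strict.

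The discriminator may use any measurement on the first sample and Eq. (8) on the others. The outcome distributions of every single-sample measurement therefore satisfy

$$W(p,q)\le V_k(\rho,\sigma)=W(\lambda,\mu).\tag{A1}$$

Take the distributions $p,q$ of Eq. (7) and the corresponding matrix $T$. Subadditivity gives
$$W(\lambda,\mu)=\sum_j\tilde\phi\Big(\sum_mT_{jm}(p_m,q_m)\Big)\le W(p,q),$$
so equality holds by Eq. (A1). By strictness, for each $j$ the vectors $T_{jm}(p_m,q_m)$ lie on one ray. The function $(x-ty)_+$ is additive along a ray, so $h_t(p,q)=h_t(\lambda,\mu)$ for all $t>0$.

By Eq. (7), both inequalities in Eq. (6) are then equalities for each set $I=\{j:\lambda_j>t\mu_j\}$. Thus $x_j^I$ attains the smallest $\rho$-expectation on $E_j$, and is an eigenvector of $\rho$ with eigenvalue $\lambda_j$. In the same way, $\sigma y_j^I=\mu_jy_j^I$.

Partition the indices into classes $J$ of equal ratio $\lambda_j/\mu_j$. Successive differences of the projectors just considered, together with $0$ and $\mathbb 1$, give mutually orthogonal projectors $\Gamma_J$. They commute with both states, and the blocks $\rho_J,\sigma_J$ have spectra $(\lambda_j)_{j\in J}$ and $(\mu_j)_{j\in J}$. By homogeneity, the measurement $\{\Gamma_J\}$ attains equality in Eq. (A1).

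Suppose that a class with ratio $0<c<\infty$ has $\rho_J\ne c\sigma_J$. Choose a unit vector $u$ in this block with $\langle u|\rho-c\sigma|u\rangle\ne0$, and split $\Gamma_J$ into $|u\rangle\langle u|$ and the remainder. Since $\operatorname{Tr}(\rho_J-c\sigma_J)=0$, the two new probability pairs lie on opposite sides of the line $x=cy$. Being nonnegative, they are linearly independent. Hence $W$ strictly increases, which contradicts Eq. (A1).

It follows that $\rho_J=c\sigma_J$. If $c$ is $0$ or $\infty$, one of the two blocks vanishes. Every block therefore has a common eigenbasis with eigenvalue pairs $(\lambda_j,\mu_j)$, as claimed.

## Appendix B: Optimal Discrete-Latent Generators

We use the ensemble theorem [23]: a state is a mixture of pure states with prescribed weights if and only if its spectrum majorizes those weights, after padding with zeros. In particular, the states of rank at most $r$ are exactly the equal mixtures of $r$ pure states. Before depolarization, the generator thus produces exactly the mixtures with weights $w$, that is, the states whose spectrum majorizes $w$.

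Depolarization then gives Eq. (13). Conversely, the upper bound at $m=d-1$ implies $\mu_d\ge\eta/d$. So for any ordered $\mu$ satisfying Eq. (13), the numbers $(\mu_j-\eta/d)/(1-\eta)$ form a spectrum that majorizes $w$.

What remains is a classical taut-string problem. The method is known [14,24], and we include the argument in the form needed here. Let $\ell_m$ and $u_m$ be the lower and upper bounds in Eq. (13), with $\ell_0=u_0=0$ and $\ell_d=u_d=1$. The increments $u_m-u_{m-1}$ are nonnegative and nonincreasing.

Assume $\lambda_d>0$. Let $\mu^*$ minimize $\sum_j\mu_j^2/\lambda_j$ over all real vectors whose partial sums obey these bounds, with no order imposed. Write $C_m$ for its partial sums and $s_j=\mu_j^*/\lambda_j$. Moving weight between entries $m$ and $m+1$ changes only $C_m$, so optimality implies

$$s_m>s_{m+1}\ \Rightarrow\ C_m=\ell_m,\qquad s_m<s_{m+1}\ \Rightarrow\ C_m=u_m.\tag{B1}$$

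We check by downward induction that $\mu^*$ is nonnegative and ordered. First, $\mu_d^*\ge1-u_{d-1}\ge0$. Suppose $\mu^*_{m+1}\ge0$. If $s_m\ge s_{m+1}$, then $\mu_m^*\ge\mu_{m+1}^*$ because $\lambda$ is ordered. Otherwise $C_m=u_m$, and
$$\mu_m^*\ge u_m-u_{m-1}\ge u_{m+1}-u_m\ge\mu_{m+1}^*.$$
Thus $\mu^*\in\mathcal S$.

Fix $t>0$ and let $I=\{j:s_j<1/t\}$. By Eq. (B1), each maximal interval $\{b+1,\dots,c\}$ of $I$ has $\mu^*$-weight $u_c-\ell_b$, the largest weight that the constraints allow. Every $\mu\in\mathcal S$ therefore satisfies
$$h_t(\lambda,\mu)\ge\lambda(I)-t\mu(I)\ge\lambda(I)-t\mu^*(I)=h_t(\lambda,\mu^*).$$

If $\lambda_d=0$, we approximate $\lambda$ by positive ordered vectors and take a limit point of their minimizers in the compact set $\mathcal S$. The inequality persists by continuity. Blackwell's theorem and Eq. (8) now give $(\rho,\sigma)\to(\lambda,\mu^*)$ for every reachable $\sigma$. Hence $\sum_j\mu_j^*|e_j\rangle\langle e_j|$ is optimal for every loss and every $k$.

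## Appendix C: Limits of a Product-Noise Generator

**Lower bound in Eq. (15).** Draw an eigenvalue of $\tau=\tau_1\otimes\dots\otimes\tau_N$ with probability equal to its value, and write it as $e^{-X}$. Then $X=\sum_iX_i$ is a sum of independent variables. Let $H$ be its mean.

If $\tau_i$ is pure, $X_i$ is constant. Otherwise let $y$ be the logarithm of the ratio of its eigenvalues. Using $\cosh v\ge1+v^2/2\ge\sqrt2|v|$, we find for $|s|\le\frac12$
$$\frac{d^2}{ds^2}\log\mathbb Ee^{sX_i}=\frac{y^2}{4\cosh^2((1-s)y/2)}\le\frac1{2(1-s)^2}\le2.$$
Thus $\mathbb Ee^{s(X-H)}\le e^{Ns^2}$ in this range. Put $\Delta=2\sqrt{N\log(2/\varepsilon)}$, so that $\Delta\le N$. Markov's inequality with $s=\pm\Delta/(2N)$ gives $\Pr[|X-H|>\Delta]\le\varepsilon$.

Let $\tau'$ be the part of $\tau$ with eigenvalues in $[e^{-H-\Delta},e^{-H+\Delta}]$, and let $\sigma'=\operatorname{Tr}_AU\tau'U^\dagger$. Tracing out an $r$-dimensional system multiplies the rank and the operator norm of a positive operator by at most $r$. Therefore

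$$0\le\sigma'\le\sigma,\qquad\operatorname{Tr}\sigma'\ge1-\varepsilon,\qquad\|\sigma'\|_\infty\le c:=re^{-H+\Delta},\qquad\operatorname{rank}\sigma'\le R:=re^{H+\Delta}.\tag{C1}$$

Consider the index set $B=\{j\le R:\lambda_j\le c/\varepsilon\}$. The ordered eigenvalues $\mu'_j$ of $\sigma'$ satisfy $\mu'_j\le\mu_j$ and $\mu_j'\le c$, and they vanish for $j>R$. At most $\varepsilon/c$ indices have $\lambda_j>c/\varepsilon$. Hence
$$\mu(B)\ge\mu'(B)\ge1-2\varepsilon.$$

The indices in $B$ with $\lambda_j<\varepsilon/R$ have total $\lambda$-weight at most $\varepsilon$. The others lie in a band of relative width $cR/\varepsilon^2=K_+$. Hence
$$\lambda(B)\le Q(K_+)+\varepsilon.$$

The discriminator applies Eq. (8) to each sample and answers "generated" exactly when all outcomes lie in $B$. Its error probability is at most $2k\varepsilon$ on a generated batch. On a real batch it is $\lambda(B)^k\le Q(K_+)^k+k\varepsilon$. Averaging the two errors proves the lower bound.

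**Upper bound in Eq. (15).** We may assume $K_-\ge1$, since otherwise the bound is trivial. Let $J$ be a band of weight $Q=Q(K_-)$, and put
$$\nu_j=\lambda_j/Q,\qquad \sigma=\sum_{j\in J}\nu_j|e_j\rangle\langle e_j|.$$
Then $\rho^{\otimes k}$ is the sum of $Q^k\sigma^{\otimes k}$ and a positive operator with orthogonal support. Thus $P_k=1-Q^k/2$, and it remains to write $\sigma$ in the form of Eq. (2).

Let $g\ge0$ be the smallest integer with $2^g\min_j\nu_j\ge1/(r-1)$. Then

$$\frac1{r-1}\le2^g\nu_j\le r-1\qquad(j\in J).\tag{C2}$$

For $g=0$, the upper bound follows from $\nu_j\le1$. For $g>0$, minimality gives $2^g\nu_j<2K_-/(r-1)=r-1$.

Place intervals of lengths $2^g\nu_j$ consecutively along $[0,2^g]$. Let $b_{ij}$ be the length of the overlap of interval $j$ with the cell $[i-1,i]$, so that $\sum_jb_{ij}=1$ and $\sum_ib_{ij}=2^g\nu_j$. By Eq. (C2), each interval has positive overlap with at most $r$ cells, and each cell with at most $r$ intervals.

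The bipartite graph with edges $\{(i,j):b_{ij}>0\}$ thus has maximum degree at most $r$. By König's edge-colouring theorem, its edges admit colours $\kappa(i,j)\in\{1,\dots,r\}$ that are distinct at each vertex. We use these colours as ancilla basis states and define
$$|\psi_i\rangle=\sum_{j:\,b_{ij}>0}\sqrt{b_{ij}}\;|e_j\rangle\otimes|\kappa(i,j)\rangle,\qquad i=1,\dots,2^g.$$
Distinct colours at each $j$ make these vectors orthonormal, which also shows that $g\le N$. Distinct colours at each $i$ give $\operatorname{Tr}_A|\psi_i\rangle\langle\psi_i|=\sum_jb_{ij}|e_j\rangle\langle e_j|$. The uniform mixture of the $\psi_i$ therefore has marginal $\sigma$.

Finally, prepare $g$ qubits as $R_Y(z_i)|0\rangle$ with independent angles uniform on $[0,2\pi)$, and the other qubits as $|0\rangle$. The average input is the uniform mixture of $2^g$ computational basis states. Any unitary $U$ that maps these states to the $\psi_i$ realizes $\sigma$ in the form of Eq. (2).
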